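# Symmetric and enveloping filtrations on zero weight spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a finite-dimensional simple module over a complex simple Lie algebra. Its zero weight space carries a symmetric filtration, defined by the Chevalley projection, and an enveloping filtration, defined by the Harish-Chandra projection. For the adjoint module the two agree, by theorems of Rohr and Joseph. Kusumastuti and Moreau gave a direct proof in types $A$ and $C$, and asked for which other modules the equality holds. We answer this question in all types. Apart from the trivial and adjoint modules, the equality holds exactly for the hook modules of $\mathfrak{sl}_{r+1}$ and their duals, the standard module of $\mathfrak{so}_{2r+1}$, and the $7$-dimensional module of $G_2$. We also give a short uniform proof of the adjoint case.

## 1 Introduction

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a complex simple Lie algebra of rank $r$. Kostant's Clifford algebra conjecture, now a theorem, amounts to the coincidence of several filtrations on $\mathfrak h$. Two of them make sense on the zero weight space of any $\mathfrak g$-module. This paper determines the simple modules for which these two coincide.

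### 1.1 The principal filtration

Let $\Delta\supset\Delta_+$ be the roots and the positive roots, $W$ the Weyl group, and $\rho$ the half-sum of $\Delta_+$. The simple roots $\beta_i$, their coroots $h_i$, the simple reflections $\sigma_i$ and the fundamental weights $\varpi_i$ are numbered as in Bourbaki. The exponents are $m_1\le\dots\le m_r$. We identify the $W$-modules $\mathfrak h$ and $\mathfrak h^*$ by an invariant form.

The Langlands dual $\check{\mathfrak g}$ has Cartan subalgebra $\mathfrak h^*$, and its roots are the coroots $\check\alpha$. Choose Chevalley generators with $[\check e_i,\check f_i]=\beta_i$, and put $\check e=\sum_i\check e_i$. The *principal filtration* is
$$\check{\mathscr F}^{(m)}=\{x\in\mathfrak h^*\mid(\operatorname{ad}\check e)^{m+1}x=0\}.$$
Its $m$-th term has dimension $\#\{j\mid m_j\le m\}$.

### 1.2 The symmetric filtration

Throughout, $V$ is a finite-dimensional simple $\mathfrak g$-module whose zero weight space $V_0$ is nonzero. Let $\mathrm{Ch}:S(\mathfrak g)\to S(\mathfrak h)$ be the Chevalley projection, and let $\mathrm{ev}_\lambda$ denote evaluation at $\lambda\in\mathfrak h^*$. Set
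$$\mathscr F_S^{(m)}V_0=(\mathrm{ev}_\rho\circ\mathrm{Ch}\otimes1)\big((S^{\le m}(\mathfrak g)\otimes V)^{\mathfrak g}\big).$$
Since $\rho$ is regular, these subspaces exhaust $V_0$ [Ko]. Rohr [Ro] proved that $\mathscr F_S^{(m)}\mathfrak h=\check{\mathscr F}^{(m)}$ when $V=\mathfrak g$.

### 1.3 The enveloping filtration

Let $\mathrm{hc}:U(\mathfrak g)\to S(\mathfrak h)$ be the projection along $\mathfrak n_-U(\mathfrak g)+U(\mathfrak g)\mathfrak n_+$. For $s\in\mathbb C$ set
$$\mathscr F_{U,s}^{(m)}V_0=(\mathrm{ev}_{s\rho}\circ\mathrm{hc}\otimes1)\big((U^{\le m}(\mathfrak g)\otimes V)^{\mathfrak g}\big).$$
The *enveloping filtration* is $\mathscr F_U=\mathscr F_{U,1}$.

**Theorem 1.1** (Joseph [J1, J2]). *For $V=\mathfrak g$, one has $\mathscr F_{U,s}^{(m)}\mathfrak h=\check{\mathscr F}^{(m)}$ for all $m$, provided that $s$ avoids a finite set. This set contains no positive integer.*

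Alekseev and Moreau [AM] also derived the case $s=1$ from [J1], and related it to the Clifford algebra. Type $A$ goes back to Bazlov [Ba]. The main theorem of Kusumastuti and Moreau [KM] is a direct proof that $\mathscr F_S=\mathscr F_U$ for the adjoint modules of $\mathfrak{sl}_{r+1}$ and $\mathfrak{sp}_{2r}$.

Alekseev observed that the equality fails for the $27$-dimensional module of $\mathfrak{sl}_3$; see [J1, §3.3]. The problem of finding all modules for which it holds is posed in [KM, §1.5]. To our knowledge it has remained open.

### 1.4 Main results and strategy

The module $V$ is called *small* if twice a root is never a weight of $V$.

**Theorem 1.2.** *Let $\mathfrak g$ be of any type. Then $\mathscr F_S^{(m)}V_0=\mathscr F_U^{(m)}V_0$ for all $m$ if and only if one of the following holds:*

1. *$V$ is the trivial module or the adjoint module;*
2. *$\mathfrak g=\mathfrak{sl}_{r+1}$, and $V$ has highest weight $k\varpi_1+\varpi_{r+1-k}$ or $\varpi_k+k\varpi_r$ with $1\le k\le r$;*
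3. *$\mathfrak g=\mathfrak{so}_{2r+1}$ and $\dim V=2r+1$, or $\mathfrak g$ has type $G_2$ and $\dim V=7$.*

*Equivalently, $V$ is small, and the $W$-module $V_0$ is one-dimensional or an exterior power of $\mathfrak h$.*

Smallness alone is thus not enough. For example, the equality fails for the small module $V(2\varpi_2)$ of $\mathfrak{sl}_4$, and for the small module $V(\varpi_2)$ of $\mathfrak{sp}_6$. For small modules we prove more.

**Theorem 1.3.** *Let $V$ be small and let $s>0$ be real. Then $\mathscr F_S^{(m)}V_0=\mathscr F_{U,s}^{(m)}V_0$ for all $m$ if and only if $V$ is listed in Theorem 1.2.*

The positive half of Theorem 1.3 rests on an explicit form of Theorem 1.1.

**Theorem 1.4.** *Let $m\ge1$ and $s\in\mathbb C$. Let $u\in(U^{\le m}(\mathfrak g)\otimes\mathfrak g)^{\mathfrak g}$ have degree $m$ symbol $\bar u$. Then*
$$(\mathrm{ev}_{s\rho}\circ\mathrm{hc}\otimes1)(u)\equiv\prod_{l=1}^m\Big(s+1-\frac1l\Big)\,(\mathrm{ev}_\rho\circ\mathrm{Ch}\otimes1)(\bar u)\pmod{\check{\mathscr F}^{(m-1)}}.$$
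*For $s=1$ the scalar is $2^{-m}\binom{2m}{m}$.*

**Remark 1.5.** The new results are Theorems 1.2 and 1.3. Theorem 1.4 should be seen as implicit in Joseph's method, since the polynomials $X_j$ of Section 3 play the role of those he constructs with Bernstein–Gelfand–Gelfand operators in [J1]. Our proof replaces his analysis of these operators by a short argument on poles. We do not treat non-small modules for $s\ne1$, nor the generalized Harish-Chandra projection of [KNV].

**Proposition 1.6.** *Theorem 1.3 implies the classification in Theorem 1.2.*

*Proof.* The listed modules are small (Appendix A), so it suffices to show that the equality fails when $V$ is not small. We use the rank-one vanishing behind the determinant formula of [PRV].

If $V$ is not small, then $V^*$ contains a nonzero vector $\psi$ of weight $-2\beta_i$ for some $i$. Let $e_i$ be a root vector for $\beta_i$. By $\mathfrak{sl}_2$-theory, $\phi=e_i^2\psi$ is a nonzero vector of weight $0$.

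An invariant $u\in(U(\mathfrak g)\otimes V)^{\mathfrak g}$ defines a $\mathfrak g$-map $V^*\to U(\mathfrak g)$, $\xi\mapsto u_\xi$. Let $v$ be a highest weight vector of the simple module $V(\rho)$. Then
$$\mathrm{hc}(u_\phi)(\rho)\,v=u_\phi v=\big((\operatorname{ad}e_i)^2u_\psi\big)v=e_i^2u_\psi v=0,$$
because $\rho-2\beta_i$ is not a weight of $V(\rho)$. So $\phi$ vanishes on every $\mathscr F_U^{(m)}V_0$, whereas $\mathscr F_S$ exhausts $V_0$. ∎

Section 2 turns the problem for small modules into a problem on $W$-modules, and gives a numerical test for the equality. Section 3 proves Theorem 1.4 and the "if" part of Theorem 1.3. Section 4 applies the test to all remaining small modules, whose zero weight spaces are recalled in Appendix A.

## 2 General setting and a deformed action of the Weyl group

Put $S=S(\mathfrak h)=\mathbb C[\mathfrak h^*]$, and write $f_m$ for the homogeneous component of degree $m$ of a polynomial $f$. Define
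$$A_if=\frac{f-\sigma_if}{h_i},\qquad T_i=\sigma_i+A_i .$$
The assignment $\sigma_i\mapsto T_i$ extends to a representation $w\mapsto T_w$ of $W$ on $S$. It is the restriction to $W$ of the polynomial representation of the graded Hecke algebra [Lu]. We denote it by $S_T$.

The operators $T_w$ are $S^W$-linear and preserve each $S^{\le m}$. The associated graded action is the usual one. Hence $S_T^{\le m}\cong S^{\le m}$ as $W$-modules.

**Lemma 2.1.** *One has $T_if=f$ if and only if $\sigma_if=f$. One has $T_if=-f$ if and only if $f=(h_i-1)g$ with $\sigma_ig=g$.*

*Proof.* We have $T_if-f=(1-h_i)A_if$, and $A_if$ is $\sigma_i$-invariant. Moreover $A_i((h_i-1)g)=2g$ when $\sigma_ig=g$. Both assertions follow. ∎

For a finite-dimensional $W$-module $E$, set
$$\mathscr Z(E)=(S_T\otimes E)^W,\qquad \mathscr Z^m(E)=(S_T^{\le m}\otimes E)^W .$$
We view their elements as polynomial maps $P:\mathfrak h^*\to E$. Thus $P\in\mathscr Z(E)$ means that $T_i(\phi\circ P)=(\sigma_i\phi)\circ P$ for all $i$ and all $\phi\in E^*$. By complete reducibility, $P\mapsto P_m$ maps $\mathscr Z^m(E)$ onto $(S^m\otimes E)^W$.

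**Definition 2.2.** For $t\in\mathbb C$, set
$$F_t^mE=\{P(t\rho)\mid P\in\mathscr Z^m(E)\},\qquad F_\infty^mE=\{P(\rho)\mid P\in(S^{\le m}\otimes E)^W\}.$$
We say that $E$ is *balanced at $t$* if $F_t^mE=F_\infty^mE$ for all $m$.

A direct sum is balanced at $t$ if and only if each summand is.

We use Broer's theorem [Br]: if $V$ is small, then $\mathrm{Ch}\otimes1$ is a graded isomorphism from $(S(\mathfrak g)\otimes V)^{\mathfrak g}$ onto $(S\otimes V_0)^W$. The next proposition is its enveloping analogue. It is a special case of [J2, §2], stated in the Hecke algebra language of Oda [Od]. We include the proof.

**Proposition 2.3.** *Let $V$ be small. For $u\in(U(\mathfrak g)\otimes V)^{\mathfrak g}$ put $P_u(\nu)=(\mathrm{hc}\otimes1)(u)(\nu-\rho)$. Then $u\mapsto P_u$ maps $(U^{\le m}(\mathfrak g)\otimes V)^{\mathfrak g}$ onto $\mathscr Z^m(V_0)$. Consequently,*
$$\mathscr F_S^{(m)}V_0=F_\infty^mV_0,\qquad \mathscr F_{U,s}^{(m)}V_0=F_{s+1}^mV_0 .$$

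*Proof.* Fix $i$, and let $\mathfrak l=\mathfrak h\oplus\mathfrak g_{\beta_i}\oplus\mathfrak g_{-\beta_i}$. The map $\mathrm{hc}$ factors through the $\mathfrak l$-equivariant projection $U(\mathfrak g)\to U(\mathfrak l)$.

Since $V$ is small, the $\mathfrak l$-module generated by $(V^*)_0$ is a sum of trivial modules and copies of $[\mathfrak l,\mathfrak l]$. The reflection $\sigma_i$ acts by $1$ and $-1$, respectively, on their zero weight spaces.

If $\phi\in(V^*)_0$ is of the first kind, the image of $u_\phi$ in $U(\mathfrak l)$ lies in the centre $Z(\mathfrak l)$. If it is of the second kind, the image lies in $h_iZ(\mathfrak l)$, by separation of variables for $\mathfrak{sl}_2$. By Harish-Chandra's theorem for $\mathfrak l$, the polynomial $\phi\circ P_u$ is $\sigma_i$-invariant in the first case, and is $h_i-1$ times a $\sigma_i$-invariant in the second. Lemma 2.1 gives $P_u\in\mathscr Z(V_0)$.

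If $u$ has degree at most $m$ and degree $m$ symbol $\bar u$, then $(P_u)_m=(\mathrm{Ch}\otimes1)(\bar u)$. Given $P\in\mathscr Z^m(V_0)$, Broer's theorem and symmetrization therefore provide $u$ with $(P_u)_m=P_m$. Surjectivity follows by induction on $m$. The formula for $\mathscr F_S$ is Broer's theorem itself. ∎

We now introduce the modules to which our test applies. Let $\Psi\subset\Delta$ be stable under the group $W_\Psi$ generated by its reflections. Put
$$\Psi_+=\Psi\cap\Delta_+,\qquad b=|\Psi_+|,\qquad \pi_\Psi=\prod_{\alpha\in\Psi_+}\check\alpha .$$
The span $E_\Psi$ of $W\pi_\Psi$ is a simple $W$-module, by Macdonald [Ma]. It occurs exactly once in $S^{\le b}$, since every $W_\Psi$-anti-invariant polynomial is divisible by $\pi_\Psi$.

So $S_T^{\le b}$ contains a unique submodule $N_\Psi$ isomorphic to $E_\Psi$, and $f\mapsto f_b$ is an isomorphism $N_\Psi\to E_\Psi$. Let $f_\Psi\in N_\Psi$ be the preimage of $\pi_\Psi$.

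When $\Psi$ is the subsystem spanned by $\{\beta_j\mid j\in J\}$, we write $W_J$, $E_J$, $\pi_J$, $f_J$. We also put $\mathrm{Alt}_J=\sum_{w\in W_J}\mathrm{sgn}(w)\,w$, for the usual action on $S$.

**Lemma 2.4.**

1. *If $\sigma_i\pi_\Psi=\pi_\Psi$, then $f_\Psi$ is $\sigma_i$-invariant. If $\sigma_i\pi_\Psi=-\pi_\Psi$, then $f_\Psi$ is $h_i-1$ times a $\sigma_i$-invariant.*
2. *If $\mathrm{Alt}_J\,\pi_\Psi=0$, then $\mathrm{Alt}_J\,f_\Psi=0$.*
3. *If $\Psi$ is spanned by simple roots, or is $W$-stable, then $f_\Psi=\prod_{\alpha\in\Psi_+}(\check\alpha-1)$.*

*Proof.* Part 1 follows from Lemma 2.1.

For Part 2, the element $f'=\sum_{w\in W_J}\mathrm{sgn}(w)T_wf_\Psi$ of $N_\Psi$ satisfies $f'_b=0$, so $f'=0$. For $j\in J$, the image of $A_j$ is $\sigma_j$-invariant, whence $\mathrm{Alt}_J\circ T_j=-\mathrm{Alt}_J$. Therefore $0=\mathrm{Alt}_Jf'=|W_J|\,\mathrm{Alt}_Jf_\Psi$.

For Part 3, let $p$ be the product. If $\beta_i\in\Psi$, then $\sigma_i$ permutes $\Psi_+\setminus\{\beta_i\}$, so $T_ip=-p$. If $\Psi$ is $W$-stable and $\beta_i\notin\Psi$, then $T_ip=p$. In the $W$-stable case, $p$ therefore spans $N_\Psi$. If $\Psi$ corresponds to a set $J$, then both $p$ and $f_J$ transform by the sign character of $W_J$, which occurs only once in $S_T^{\le b}$. In both cases $p_b=\pi_\Psi$ gives $p=f_\Psi$. ∎

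**Lemma 2.5** (the test). *Suppose that $E_\Psi$ is balanced at some $t>1$. Then $f_\Psi(t\rho)\ne0$, and for every $i$ the number*
$$D_i=1+(t-1)\frac{f_\Psi(t\sigma_i\rho)}{f_\Psi(t\rho)}-t\,\frac{\pi_\Psi(\sigma_i\rho)}{\pi_\Psi(\rho)}$$
*is zero.*

*Proof.* Modules over $W$ are self-dual. Hence $\mathscr Z^b(E_\Psi)$ is a line $\mathbb CP$, and the coordinates of $P$ span $N_\Psi$. We have $F_\infty^bE_\Psi=\mathbb CP_b(\rho)$, which is nonzero since $\pi_\Psi(\rho)\ne0$.

Thus $P(t\rho)=cP_b(\rho)$ with $c\ne0$. In other words, $f(t\rho)=cf_b(\rho)$ for all $f\in N_\Psi$. Apply this to $f_\Psi$ and to $T_if_\Psi$. Since $h_i(t\rho)=t$, we obtain
$$f_\Psi(t\rho)=c\,\pi_\Psi(\rho),\qquad \frac{f_\Psi(t\rho)+(t-1)f_\Psi(t\sigma_i\rho)}{t}=c\,\pi_\Psi(\sigma_i\rho).$$
Dividing the second equality by the first gives $D_i=0$. ∎

## 3 The proofs for the modules of the list

Let $P\in\mathscr Z(\mathfrak h^*)$, and write $\nu_i=h_i(\nu)$. By Lemma 2.1, for each $i$ we have
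$$P=Q_i+\tfrac12(h_i-1)\,a_i\,\beta_i ,\tag{3.1}$$
where $Q_i$ takes values in $\ker h_i$, and the polynomials $Q_i$ and $a_i$ are unchanged by $\nu\mapsto\sigma_i\nu$. Hence
$$\langle P(\nu),h_i\rangle=(\nu_i-1)a_i(\nu),\qquad P(\sigma_i\nu)=P(\nu)-\nu_ia_i(\nu)\beta_i .\tag{3.2}$$

Let $\check{\mathfrak n}_+$ be the subalgebra of $\check{\mathfrak g}$ generated by the $\check e_i$. On $\check{\mathfrak n}_+$, the operator $\operatorname{ad}(\nu+\check e)-1$ is triangular, with diagonal entries $\langle\nu,\check\alpha\rangle-1$ for $\alpha\in\Delta_+$. So there is a unique rational map $X:\mathfrak h^*\dashrightarrow\check{\mathfrak n}_+$ such that
$$\big(\operatorname{ad}(\nu+\check e)-1\big)X(\nu)=[P(\nu),\check e].\tag{3.3}$$
Its poles lie on hyperplanes $\{\check\alpha=1\}$ with $\alpha\in\Delta_+$.

**Lemma 3.1.** *The map $X$ is polynomial.*

*Proof.* Fix $i$. Write $\check{\mathfrak n}_+=\mathbb C\check e_i\oplus\mathfrak u$, where $\mathfrak u$ is the sum of the other root spaces, and write $\check e=\check e_i+e'$. By (3.2), the coefficient of $\check e_i$ in $X$ is the polynomial $a_i$. So $X=a_i\check e_i+Y$, where $Y$ is the unique $\mathfrak u$-valued solution of
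$$\big(\operatorname{ad}(\nu+\check e)-1\big)Y(\nu)=[P(\nu)+a_i(\nu)\check e_i,\;e'].\tag{3.4}$$

Consider the automorphism $g_\nu=\exp(\nu_i\operatorname{ad}\check f_i)$, familiar from the Miura transformation. It preserves $\mathfrak u$, and it fixes $e'$ because $[\check f_i,e']=0$. Moreover,
$$g_\nu\nu=\nu+\nu_i^2\check f_i,\qquad g_\nu\check e_i=\check e_i-\nu_i\beta_i-\nu_i^2\check f_i .$$
Thus $g_\nu(\nu+\check e)=\sigma_i\nu+\check e$. By (3.2), we also have
$$g_\nu\big(P(\nu)+a_i(\nu)\check e_i\big)\equiv P(\sigma_i\nu)+a_i(\sigma_i\nu)\check e_i\pmod{\mathbb C\check f_i}.$$
Applying $g_\nu$ to (3.4) shows that $g_\nu Y(\nu)$ solves (3.4) at $\sigma_i\nu$. Hence $Y(\sigma_i\nu)=g_\nu Y(\nu)$.

Both $g_\nu$ and its inverse depend polynomially on $\nu$. So the set of polar hyperplanes of $Y$, which is also that of $X$, is $\sigma_i$-stable. Since $i$ is arbitrary, this set is $W$-stable.

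But the reflection in $\alpha$ sends $\{\check\alpha=1\}$ to $\{\check\alpha=-1\}$, which is not a possible pole. Hence $X$ has no poles. ∎

*Proof of Theorem 1.4.* Let $P\in\mathscr Z^m(\mathfrak h^*)$. Decompose $X=\sum_{j\ge1}X_j$ according to the height of the roots of $\check{\mathfrak g}$, and put $X_0=P$. Equation (3.3) reads
$$(\operatorname{ad}\nu-1)X_j(\nu)=-[\check e,X_{j-1}(\nu)]\qquad(j\ge1).$$
By Lemma 3.1 and induction, $X_j$ is a polynomial of degree at most $m-j$. In particular, $X_m$ is constant and $X_{m+1}=0$.

Since $\operatorname{ad}\rho$ acts by $j$ in height $j$, evaluation at $t\rho$ gives
$$(\operatorname{ad}\check e)^{m+1}P(t\rho)=0,\qquad(-\operatorname{ad}\check e)^mP(t\rho)=\prod_{l=1}^m(lt-1)\,X_m .$$
Taking coefficients of $t^m$, we get $P_m(\rho)\in\check{\mathscr F}^{(m)}$ and $(-\operatorname{ad}\check e)^mP_m(\rho)=m!\,X_m$. Therefore
$$P(t\rho)-\prod_{l=1}^m\Big(t-\frac1l\Big)P_m(\rho)\in\check{\mathscr F}^{(m-1)}.\tag{3.5}$$
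The adjoint module is small, so we may take $P=P_u$ and $t=s+1$. ∎

Let $p_1,\dots,p_r$ be homogeneous generators of $S^W$ with $\deg p_j=m_j+1$. The vectors $dp_j(\rho)$ are linearly independent because $\rho$ is regular. We have just seen that $dp_j(\rho)\in\check{\mathscr F}^{(m_j)}$. Counting dimensions, $\check{\mathscr F}^{(m)}$ is spanned by the $dp_j(\rho)$ with $m_j\le m$. This recovers Rohr's result.

**Proposition 3.2.** *The modules $\bigwedge^k\mathfrak h^*$ and all one-dimensional $W$-modules are balanced at every $t>1$.*

*Proof.* Choose $P^j\in\mathscr Z^{m_j}(\mathfrak h^*)$ with leading term $dp_j$. For $I=\{j_1<\dots<j_k\}$, put
$$P^I=P^{j_1}\wedge\dots\wedge P^{j_k},\qquad dp_I=dp_{j_1}\wedge\dots\wedge dp_{j_k},\qquad m_I=\sum_{j\in I}m_j .$$
Fix $i$. By (3.1) and $\beta_i\wedge\beta_i=0$, we can write $P^I=Q+(h_i-1)\,\beta_i\wedge R$. Here $Q$ and $R$ take values in $\bigwedge(\ker h_i)$ and have $\sigma_i$-invariant coordinates. So $P^I\in\mathscr Z(\bigwedge^k\mathfrak h^*)$, by Lemma 2.1.

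By Solomon's theorem [So], the $dp_I$ form a basis of $(S\otimes\bigwedge^k\mathfrak h^*)^W$ over $S^W$. By induction on $m$, the space $\mathscr Z^m(\bigwedge^k\mathfrak h^*)$ is spanned by the $qP^I$ with $q\in S^W$ and $\deg q+m_I\le m$. Hence $F_t^m$ is spanned by the $P^I(t\rho)$ with $m_I\le m$, and $F_\infty^m$ by the corresponding $dp_I(\rho)$.

For $t>1$, formula (3.5) shows that $P^I(t\rho)$ is a nonzero multiple of $dp_I(\rho)$, plus a combination of the $dp_K(\rho)$ with $m_K<m_I$. So the two spans are equal.

A one-dimensional module is isomorphic to $E_\Psi$, where $\Psi$ is the $W$-stable set of roots whose reflections act by $-1$. By Lemma 2.4(3), $f_\Psi(t\rho)\ne0$ for $t>1$. Both filtrations are therefore zero for $m<b$, and equal to the whole module for $m\ge b$. ∎

*Proof of the "if" part of Theorem 1.3.* The listed modules are small. Their zero weight spaces are exterior powers of $\mathfrak h$ in cases 1 and 2, and are one-dimensional in case 3 (Appendix A). Apply Propositions 2.3 and 3.2 with $t=s+1$. ∎

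## 4 The proofs for the other small modules

Fix $t>1$. We use Lemma 2.5 to show that certain modules $E_\Psi$ are not balanced at $t$. In types $B$, $C$ and $F$, the $x_k$ are the coordinates on $\mathfrak h^*$ in Bourbaki's basis $(\varepsilon_k)$.

**Lemma 4.1.** *Let $i\notin J$. Suppose that the nodes of $J$ adjacent to $i$ are end nodes of $d\ge2$ components of $J$ of type $A$, and that they are joined to $i$ by simple bonds. Then $E_J$ is not balanced at $t$.*

*Proof.* Let $a_1,\dots,a_d$ be the ranks of these components. In the $k$-th one, the positive coroots containing the end node take the values $1,\dots,a_k$ at $\rho$, and $2,\dots,a_k+1$ at $\sigma_i\rho$. All other coroots of $J$ keep their values.

Put $v=t/(t-1)>1$. By Lemma 2.4(3), the products telescope:
$$\frac{f_J(t\sigma_i\rho)}{f_J(t\rho)}=\prod_k\frac{(a_k+1)t-1}{t-1}=\prod_k(1+va_k),\qquad\frac{\pi_J(\sigma_i\rho)}{\pi_J(\rho)}=\prod_k(1+a_k).$$
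If $\mathrm e_l$ denotes the $l$-th elementary symmetric function, we obtain
$$\frac{D_i}{t-1}=\sum_{l=2}^d(v^l-v)\,\mathrm e_l(a_1,\dots,a_d)>0.\qquad∎$$

**Lemma 4.2.** *The module $E_J$ is not balanced at $t$ for $J=\{r-2,r-1\}$ in type $C_r$ with $r\ge3$, nor for $J=\{3,4\}$ in type $F_4$.*

*Proof.* Take $i=r$ and $i=2$, respectively. The three positive coroots of $J$ take the values $1,1,2$ at $\rho$, and $1,3,4$ at $\sigma_i\rho$. Hence
$$D_i=1+\frac{(3t-1)(4t-1)}{2t-1}-6t=\frac{t}{2t-1}\ne0.\qquad∎$$

**Lemma 4.3.** *In type $B_r$, let $\Psi=\{\pm\varepsilon_k\mid k>r-j\}$ with $2\le j\le r-1$. Then $E_\Psi$ is not balanced at $t$.*

*Proof.* By Lemma 2.4(1), $f_\Psi$ is divisible by $2x_r-1$ and is symmetric in the last $j$ variables. So $f_\Psi=\prod_{k>r-j}(2x_k-1)$.

Take $i=r-j$. Passing from $\rho$ to $\sigma_i\rho$ changes $2x_{r-j+1}$ from $2j-1$ to $2j+1$, and leaves the other factors unchanged. Thus
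$$D_i=1+(t-1)\frac{(2j+1)t-1}{(2j-1)t-1}-\frac{2j+1}{2j-1}\,t=\frac{-4(j-1)t}{(2j-1)\big((2j-1)t-1\big)}\ne0.\qquad∎$$

In type $C_r$, for $2j\le r$, let $\Psi_j$ consist of the roots $\pm\varepsilon_a\pm\varepsilon_{a+1}$ with $a=r-1,r-3,\dots,r-2j+1$. For $2j<r$, let $\Psi_j'=\Psi_j\cup\{\pm2\varepsilon_1\}$. Then
$$\pi_{\Psi_j}=\prod_a(x_a^2-x_{a+1}^2),\qquad\pi_{\Psi_j'}=x_1\pi_{\Psi_j}.$$

**Lemma 4.4.** *In type $C_r$ with $r\ge3$, the modules $E_{\Psi_j}$ for $j\ge1$, and $E_{\Psi_j'}$ for $j\ge2$, are not balanced at $t$.*

*Proof.* Let $\Psi$ be one of these systems, and let $f=f_\Psi$. We test with $i=r-2$. By Lemma 2.4(1), $f$ is even in $x_r$ and divisible by $x_{r-1}-x_r-1$. It is therefore divisible by $q=(x_{r-1}-1)^2-x_r^2$.

If $j=1$, then $f=q$. The last two coordinates of $\rho$ and of $\sigma_i\rho$ are $(2,1)$ and $(3,1)$. So
$$D_i=1+\frac{(2t-1)(4t-1)}{3t-1}-\frac{8t}{3}=\frac{-t}{3(3t-1)}\ne0 .$$

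Assume $j\ge2$, and rename the last four coordinates $y_1,\dots,y_4$. The polynomials of degree at most $b$ that have degree at most $2$ in each variable form a subspace stable under all $T_w$. Its associated graded module contains $E_\Psi$, so this subspace contains $N_\Psi$.

Lemma 2.4(1), applied to $\sigma_{r-3}$, now gives
$$f=(y_1-y_2-1)\big(g_2y_1y_2+g_1(y_1+y_2)+g_0\big)\,q ,$$
where the $g_k$ depend only on $x_1,\dots,x_{r-4}$. Write $f=(\gamma_2y_2^2+\gamma_1y_2+\gamma_0)\,q$, with
$$\gamma_2=-g_2y_1-g_1,\qquad\gamma_1=g_2y_1(y_1-1)-g_1-g_0 .$$

Let $\mathrm{Alt}$ be the antisymmetrization in $y_2,y_3,y_4$. It kills $\pi_\Psi$, in which these variables occur only with the exponents $0$ and $2$. So Lemma 2.4(2) yields
$$0=\mathrm{Alt}\,f=-2(\gamma_1+\gamma_2)\,\mathrm{Alt}(y_2^2y_3).$$
Thus $g_2y_1(y_1-2)-2g_1-g_0=0$, which means that $g_2=0$ and $g_0=-2g_1$. Hence
$$f=g_1\,(y_1-y_2-1)(y_1+y_2-2)(y_3-y_4-1)(y_3+y_4-1).$$

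If $f(t\rho)=0$, then Lemma 2.5 already shows that $E_\Psi$ is not balanced. Otherwise $g_1$ cancels in $D_i$. The last four coordinates of $\rho$ and of $\sigma_i\rho$ are $(4,3,2,1)$ and $(4,2,3,1)$. So
$$D_i=1+\frac{2(2t-1)^2(4t-1)}{(t-1)(7t-2)}-\frac{32t}{7}=\frac{3t(19t-5)}{7(t-1)(7t-2)}\ne0.\qquad∎$$

**Lemma 4.5.** *In type $F_4$, let $\Psi=\{\pm\varepsilon_1,\dots,\pm\varepsilon_4\}$. Then $E_\Psi$ is not balanced at $t$.*

*Proof.* Here $h_3=2x_4$ and $h_4=x_1-x_2-x_3-x_4$, and $\pi_\Psi$ is proportional to $x_1x_2x_3x_4$. This polynomial is fixed by $\sigma_1,\sigma_2$ and negated by $\sigma_3$. By Lemma 2.4(1), $f_\Psi$ is proportional to
$$f=(x_1+c)\prod_{k=2}^4\big(x_k-\tfrac12\big)$$
for some $c\in\mathbb C$.

We determine $c$. Let $J=\{3,4\}$ and $z=(x_1-x_2-x_3)/3$. The forms $z$ and $x_4$ span the same plane as $h_3$ and $h_4$. The forms $x_1+x_2$ and $x_1+x_3$ are $W_J$-invariant. Expanding in these four coordinates gives
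$$f=\big(z^3+(c+1)z^2+c_1z+c_0\big)\big(x_4-\tfrac12\big),$$
where $c_0$ and $c_1$ are $W_J$-invariant.

There are no nonzero homogeneous $W_J$-anti-invariants in $\mathbb C[z,x_4]$ of degree $0$, $1$, $2$ or $4$. The polynomial $z^3$ is fixed by $\sigma_3$. Finally, $3z^2+x_4^2$ is $W_J$-invariant, and
$$\pi_J=2x_4(9z^2-x_4^2),\qquad24\,z^2x_4=\pi_J+2x_4(3z^2+x_4^2).$$
It follows that
$$\mathrm{Alt}_J(z^2x_4)=\tfrac14\pi_J,\tag{4.1}$$
and hence $\mathrm{Alt}_Jf=\tfrac14(c+1)\pi_J$. In particular $\mathrm{Alt}_Jf$ has degree less than $4$, so $\mathrm{Alt}_J\pi_\Psi=0$. Lemma 2.4(2) then forces $c=-1$.

We have $\rho=\tfrac12(11,5,3,1)$ and $\sigma_4\rho=(5,3,2,1)$. Therefore
$$D_4=1+\frac{2(6t-1)(4t-1)(2t-1)}{(11t-2)(3t-1)}-\frac{32t}{11}=\frac{-t(61t-13)}{11(11t-2)(3t-1)}\ne0.\qquad∎$$

*Proof of the "only if" part of Theorem 1.3.* Let $V$ be small and not listed in Theorem 1.2. Diagram automorphisms preserve both filtrations, so we may twist $V$ by one of them.

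By Appendix A, after such a twist $V_0$ has a direct summand $E_\Psi$ covered by one of Lemmas 4.1–4.5. So $V_0$ is not balanced at $t=s+1$. By Proposition 2.3, the filtrations $\mathscr F_S$ and $\mathscr F_{U,s}$ differ. ∎

*End of the proof of Theorem 1.2.* The classification now follows from Proposition 1.6. Every listed module satisfies the condition in the last sentence of the theorem. Conversely, a module satisfying that condition has $\mathscr F_S=\mathscr F_U$, by Propositions 2.3 and 3.2. ∎

## Appendix A. Small modules and their zero weight spaces

The small modules and the $W$-modules $V_0$ are known; see [Re], and [AH, Proposition 3.2] with its accompanying tables. We recall the part of this information that we use. In the classical types it can be checked by taking zero weight spaces in $\bigwedge^k\mathbb C^n$ and $\mathbb C^n\otimes\bigwedge^k\mathbb C^n$, or by Schur–Weyl duality in type $A$.

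In the bipartition notation, $((r),\varnothing)$ is the trivial module and $((r-1),(1))$ is $\mathfrak h$.

**Type $A_r$.** The small modules are the $V(\lambda)$, for $\lambda$ a partition of $r+1$, and their duals. For both $V(\lambda)$ and its dual, $V_0$ is the Specht module of the conjugate partition. This is $E_J$, where $W_J=\mathfrak S_{\lambda_1}\times\mathfrak S_{\lambda_2}\times\cdots$.

- The hook $\lambda=(k+1,1^{r-k})$ gives $V_0\cong\bigwedge^k\mathfrak h$. For $k\ge1$ its highest weight is $k\varpi_1+\varpi_{r+1-k}$.
- Otherwise $\lambda_2\ge2$, and Lemma 4.1 applies with $i=\lambda_1$.

**Type $B_r$, $r\ge2$.** The small modules are the $\bigwedge^{2j}\mathbb C^{2r+1}$ with $0\le j\le r$. Here $V_0=((r-j),(j))$, which is the span of the square-free monomials of degree $j$.

- The values $j=0,1,r$ give the trivial, adjoint and standard modules.
- The other values are covered by Lemma 4.3.

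**Type $C_r$, $r\ge3$.** The small highest weights are $(1^{2j})$ with $2j\le r$, and $(2,1^{2j})$ with $2j<r$. For $j=0$ these give the trivial and adjoint modules. Let $j\ge1$.

- For $(1^{2j})$, one has $V_0=((r-j,j),\varnothing)=E_{\Psi_j}$, and Lemma 4.4 applies.
- For $(2,1^{2j})$, the space $V_0$ contains $((r-j-1,j),(1))=E_{\Psi_j'}$. Lemma 4.4 applies if $j\ge2$. If $j=1$, this summand contains the Vandermonde determinant in $x_{r-2},x_{r-1},x_r$. It therefore equals $E_{\{r-2,r-1\}}$, and Lemma 4.2 applies.

**Type $D_r$, $r\ge4$.** Up to a diagram automorphism, the small highest weights are the same as in type $C_r$. The weights $0$ and $(1,1)$ give the trivial and adjoint modules.

For $(1^{2j})$, the space $V_0$ is the span of the square-free monomials of degree $j$, or one of its two halves if $2j=r$. For $(2,1^{2j})$, it contains the simple module $\{(r-j-1,1),(j)\}$. This module is spanned by the products of $x_a^2-x_b^2$ with a square-free monomial of degree $j$ in the other variables.

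In each case below, $\pi_J$ lies in the indicated span. So $E_J\subset V_0$, up to a diagram automorphism, and Lemma 4.1 applies.

| highest weight | $J$ | $i$ |
|---|---|---|
| $(1^{2j})$, $j\ge2$ | $\{1,3,\dots,2j-1\}$ | $2$ |
| $(2,1^{2j})$, $j\ge0$, $2j+2\le r$ | $\{1,3,\dots,2j-1\}\cup\{r-1,r\}$ | $r-2$ |
| $(2,1^{2j})$, $2j+1=r$ | $\{1,2\}\cup\{4,6,\dots,r-1\}$ | $3$ |

**Types $E_6$, $E_7$, $E_8$.** The next table lists all small highest weights other than those of the trivial and adjoint modules. Each is followed by a constituent $\phi_{d,b}$ of $V_0$, in the notation of [Ca].

This constituent is $E_J$, the Springer representation of the Richardson orbit attached to $J$; see [Ca, §§11.2, 13.3]. Lemma 4.1 applies to every row.

| $J$ | $i$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|
| $\{1,4\}$ | $3$ | $\varpi_1+\varpi_6$: $\phi_{20,2}$ | $\varpi_6$: $\phi_{27,2}$ | $\varpi_1$: $\phi_{35,2}$ |
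| $\{1,4,6\}$ | $3$ | $\varpi_4$: $\phi_{30,3}$ | $\varpi_3$: $\phi_{56,3}$ | $\varpi_7$: $\phi_{112,3}$ |
| $\{2,5,7\}$ | $6$ | | $2\varpi_7$: $\phi_{21,3}$ | |
| $\{1,3,5\}$ | $4$ | $\varpi_1+\varpi_3$, $\varpi_5+\varpi_6$: $\phi_{64,4}$ | $\varpi_2+\varpi_7$: $\phi_{120,4}$ | $\varpi_2$: $\phi_{210,4}$ |
| $\{1,3,5,6\}$ | $4$ | $3\varpi_1$, $3\varpi_6$: $\phi_{24,6}$ | | |

**Type $F_4$.** Besides the trivial and adjoint modules, the small modules are $V(\varpi_4)$ and $V(\varpi_3)$.

The space $V(\varpi_4)_0$ is the $2$-dimensional simple module of $W/W(D_4)\cong\mathfrak S_3$, where $W(D_4)$ is generated by the long reflections. It is isomorphic to the module $E_\Psi$ of Lemma 4.5, which is generated by the $W(D_4)$-invariant $x_1x_2x_3x_4$.

Next, $\bigwedge^2V(\varpi_4)=\mathfrak g\oplus V(\varpi_3)$. The wedge products of vectors of opposite nonzero weights span
$$\mathrm{Ind}_{W(B_4)}^W\mathfrak h=\mathfrak h\oplus(\mathfrak h\otimes E_\Psi).$$
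So $V(\varpi_3)_0$ contains $\mathfrak h\otimes E_\Psi$. Differentiation maps this module onto a submodule of $S^3$ containing $x_2x_3x_4$. By (4.1), for $J=\{3,4\}$ we have $\mathrm{Alt}_J(x_2x_3x_4)=\tfrac14\pi_J$. Hence $E_J$ occurs in $V(\varpi_3)_0$, and Lemma 4.2 applies.

**Type $G_2$.** The small modules are the trivial module, the adjoint module, and the $7$-dimensional module. The last has a one-dimensional zero weight space.
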